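\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it Proof of
#1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{On orthogonal invariants of integral quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ring of vector invariants with integral coefficients is studied for the
orthogonal group ($n\geq 2$) and the special orthogonal group ($n\geq 3$) of an
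arbitrary non-degenerate quadratic lattice of rank $n$ over $\Z$, or over any
Dedekind domain of characteristic zero. Domokos and Frenkel showed that the split
form has indecomposable multi-linear invariants of arbitrarily high degree, in
characteristic $2$ and hence over $\Z$. We determine all lattices with this
property: they are exactly those that have no orthogonal basis locally at some
prime dividing $2$. For each such lattice, invariants that stay indecomposable
modulo this prime are constructed from Pfaffians, in all degrees of an explicit
arithmetic progression. For all other lattices a first fundamental theorem is
proved, with generators of degree at most $2n$. Finally, for every lattice, the
Pfaffians are shown to span the invariants of the full orthogonal group up to a
factor dividing $2^{[n/2]}$, independent of the degree and of the number of
vectors.
\end{abstract}

\tableofcontents

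\section{Preliminaries}

\subsection{Quadratic lattices}

Throughout, $\OO$ is a Dedekind domain whose fraction field $K$ has
characteristic zero; the main example is $\OO=\Z$. We fix an $n$-dimensional
$K$-space $V$ with a non-degenerate symmetric bilinear form $b$, and write
$q(v)=b(v,v)$. We also fix a {\it lattice} $L$, that is, a finitely generated
$\OO$-submodule spanning $V$. Nothing is assumed about the discriminant of $L$.

A polynomial in the vector variables $v^{(1)},\dots,v^{(m)}\in V$ is
{\it integral} if, for every non-zero prime $\pp$, its coefficients with respect
to a basis of $L_\pp$ lie in $\OO_\pp$. The {\it content} of a non-zero polynomial
is the fractional ideal generated locally by these coefficients. A polynomial is
{\it primitive at $\pp$} if its content has valuation zero there.

For $1\leq j\leq n$, consider the $2j$-linear minor and the Gram determinant
$$M_j=\det\left(b(v^{(s)},v^{(j+t)})\right)_{s,t=1}^j,\qquad
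\Gamma_j=\det\left(b(v^{(s)},v^{(t)})\right)_{s,t=1}^j ,$$
and denote their contents by $\mathfrak s_j$ and $\mathfrak n_j$. Since $\Gamma_j$
arises from $M_j$ by identifying variables,
$$\dd_j=\mathfrak n_j\mathfrak s_j^{-1}\qquad\text{and}\qquad
\dd=\dd_1\cdots\dd_n$$
are ideals of $\OO$. We call $\dd$ the {\it defect} of $L$. It does not change
when $b$ is rescaled. We write $D$ for the determinant of $n$ vectors with respect
to some basis of $V$.

\subsection{Invariants}

Let $G$ be one of the algebraic groups $O(V)$ and $SO(V)$. We write $R^G$ or
$R_m^G$ for the $\OO$-algebra of integral $G$-invariant polynomials in $m$
vectors. It is graded by multi-degree; $R^G_+$ is its part of positive degree.
A homogeneous element of $R^G_+$ is {\it indecomposable} if it lies outside
$(R_+^G)^2$, and {\it indecomposable modulo $\pp$} if it even lies outside
$(R_+^G)^2+\pp R^G$. Let $\beta(R_m^G)$ be the supremum of the degrees of the
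indecomposable elements. A {\it specialization} of a multi-linear function is
obtained by substituting some of $v^{(1)},\dots,v^{(m)}$, repetitions allowed, for
its arguments.

Over $K$, the invariants of $O(V)$ are generated by the scalar products, and those
of $SO(V)$ by the scalar products and the determinants \cite{W}. This persists
over fields of odd characteristic \cite{CP}. In characteristic $2$, Richman
\cite{Ri} found generators of degree at most $2$ for the group of the standard
bilinear form. The split quadratic form $x_1y_1+\dots+x_\nu y_\nu\ (+z^2)$ behaves
differently. After the case of $SO(4)$ had appeared in \cite{DKZ}, Domokos and
Frenkel \cite{DF1} constructed indecomposable multi-linear invariants of
arbitrarily high degree in characteristic $2$ for $O(2)$, $O(3)$, $SO(4)$ and
$O(4)$. They conjectured the same for all $n$, and proved it in \cite{DF2} by means
of Pfaffians, deducing the corresponding statement for the split form over $\Z$.
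Minimal generators for $SO(4)$ are given in \cite{D}.

These results concern one particular lattice in each rank. We decide the question
for all lattices.

\begin{theorem}\label{main}
Let $G=O(V)$ with $n\geq 2$, or $G=SO(V)$ with $n\geq 3$. The following are
equivalent.
\begin{itemize}
\item[(i)] The numbers $\beta(R_m^G)$ are bounded independently of $m$.
\item[(ii)] Indecomposable $m$-linear invariants exist for only finitely many $m$.
\item[(iii)] $L_\pp$ has an orthogonal basis for every prime $\pp$ dividing $2$.
\item[(iv)] $\dd=\OO$.
\item[(v)] For every $m$, the algebra $R_m^G$ is generated by the specializations
of the integral multiples of $M_1,\dots,M_n$ and, if $G=SO(V)$, of $D$.
\end{itemize}
\end{theorem}

The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial, and
(iii)$\Leftrightarrow$(iv) is part of Lemma~\ref{jordan}. The main implication
(ii)$\Rightarrow$(iv) is proved in an explicit form in Theorem~\ref{high}.
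Theorem~\ref{fft} gives (iv)$\Rightarrow$(v). Theorem~\ref{general} describes
$R^{O(V)}$ when the defect is arbitrary.

\subsection{Local coordinates}\label{local}

In each degree, $R^G$ is a saturated submodule of the module of integral
polynomials. So its formation commutes with localization and with extensions of
discrete valuation rings. In this subsection $\OO$ is a discrete valuation ring,
with prime element $\pi$ and valuation $\val$.

Let $d_1\leq\dots\leq d_n$ be the valuations of the elementary divisors of a Gram
matrix of $L$. We write
$$s_j=\val\mathfrak s_j=d_1+\dots+d_j,\qquad n_j=\val\mathfrak n_j,\qquad
\delta_j=n_j-s_j\geq 0,$$
with $s_0=n_0=\delta_0=0$. Call the index $j$ {\it good} if $\delta_j=0$, and
{\it bad} otherwise.

\begin{lemma}\label{jordan}
If $j$ is bad, then $j<n$, the indices $j-1$ and $j+1$ are good, $d_j=d_{j+1}$,
and $\delta_j\leq\val 2$. In particular, $\dd$ divides $2^{[n/2]}$. All indices
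are good if and only if $L$ has an orthogonal basis.
\end{lemma}

\begin{proof}
Take a Jordan splitting (cf.\ \cite[\S\S 91, 93]{OM}): $L$ is an orthogonal sum of
constituents with Gram matrices $\pi^dU$, where $U$ is invertible over $\OO$ and
the exponents $d$ strictly increase. If $U$ modulo $\pi$ is not alternating, then
it can be diagonalized over the residue field, and Gram--Schmidt orthogonalization
gives an orthogonal basis of the constituent. Otherwise the residue characteristic
is $2$, and in the same way the constituent is an orthogonal sum of planes
$\langle e,e'\rangle$ with $\val b(e,e')=d$ and $\val q(e),\val q(e')>d$.

List the resulting basis vectors in order. The $j$th leading principal minor of
their Gram matrix has valuation $s_j$, so $j$ is good, unless $j$ is the first
index of a plane. In the latter case $d_j=d_{j+1}$. Substitute into $\Gamma_j$ the
first $j-1$ basis vectors and $xe+ye'$. The coefficient of $xy$ has valuation
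$s_j+\val 2$, so $\delta_j\leq\val 2$. If $L$ has an orthogonal basis, we may choose
the splitting without planes, and all indices are good.

If $L$ has no orthogonal basis, let $j$ be the first index of an alternating
constituent. A $j\times j$ minor of the Gram matrix can have valuation $s_j$ only
if its rows, and likewise its columns, are indexed by $1,\dots,j-1$ and one index
from this constituent. Hence no principal minor has valuation $s_j$. In the
Cauchy--Binet expansion of $\Gamma_j$, the terms of the other minors occur in equal
pairs. So $n_j>s_j$.
\end{proof}

Extensions of discrete valuation rings are faithfully flat, and they multiply all
$d_i$ and $\delta_i$ by the ramification index. In the remaining proofs we may
therefore assume that $\OO$ is {\it large}: it is a discrete valuation ring with
infinite residue field, and all $d_i$ and $\delta_i$ are even. (Localize $\OO[t]$
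at $(\pi)$ and adjoin $\sqrt\pi$.) The next lemma is a version of the maximal norm
splittings of Beli \cite{Be}.

\begin{lemma}\label{basis}
Let $\OO$ be large. Then $L$ has a basis $e_1,\dots,e_n$ such that $L$ is the
orthogonal sum of the planes $\langle e_j,e_{j+1}\rangle$ with $j$ bad and of the
lines spanned by the remaining $e_i$. For a line we have $\val q(e_i)=d_i$, and for
a plane we have
$$\val q(e_j)=\val q(e_{j+1})=d_j+\delta_j,\qquad \val b(e_j,e_{j+1})=d_j .$$
\end{lemma}

\begin{proof}
As the residue field is infinite, $L$ has a basis $x_1,\dots,x_n$ such that, for
every $j$, the value of $\Gamma_j$ on any $j$ distinct $x_i$ has valuation $n_j$.
Given $i$, let $h$ be the largest good index less than $i$. Let $e_i$ be the
component of $x_i$ orthogonal to $x_1,\dots,x_h$. By Cramer's rule, $e_i-x_i$ is a
combination of $x_1,\dots,x_h$ whose coefficients are values of $M_h$ divided by
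$\Gamma_h(x_1,\dots,x_h)$. These lie in $\OO$ because $h$ is good. So the $e_i$ form
a basis, and it has the stated orthogonality. Moreover,
$$q(e_i)=\Gamma_{h+1}(x_1,\dots,x_h,x_i)/\Gamma_h(x_1,\dots,x_h)$$
has valuation $d_{h+1}+\delta_{h+1}$. For bad $j$, the Gram determinant
$q(e_j)q(e_{j+1})-b(e_j,e_{j+1})^2$ has valuation $s_{j+1}-s_{j-1}=2d_j$. Its first
term has larger valuation, so $\val b(e_j,e_{j+1})=d_j$.
\end{proof}

\subsection{Pfaffians and the Clifford algebra}

Divide the indices $1,\dots,m$ into consecutive groups of sizes $j_1,\dots,j_l$.
Form the skew-symmetric matrix whose $(s,t)$ entry, for $s<t$, is
$b(v^{(s)},v^{(t)})$ if $s$ and $t$ belong to different groups, and is zero
otherwise. We denote its Pfaffian by $\Pf_{j_1,\dots,j_l}$; this is $0$ for odd $m$
and $1$ for $m=0$. It is a multi-linear $O(V)$-invariant. Note that
$\Pf_{j,j}=\pm M_j$, and that $\Pf_{1,\dots,1}$ is, up to a constant, the Pfaffian
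used in \cite{DF2}.

Let $C$ be the Clifford algebra of $V$, with $v^2=q(v)$. We identify the
$O(V)$-modules $\bigwedge V$ and $C$ in the usual way, so that the exterior product
of pairwise orthogonal vectors is their Clifford product. For example,
$v\wedge w=vw-b(v,w)$. Let $\tau:C\to K$ be the projection onto $\bigwedge^0V$. If
$w_i$ is the exterior product of the variables in the $i$th group, then Wick's
formula says that
\begin{equation}\label{wick}
\tau(w_1\cdots w_l)=\Pf_{j_1,\dots,j_l}.
\end{equation}
Indeed, for groups of size $1$, contraction with $v^{(1)}$ gives the expansion of
the Pfaffian along its first row. In general both sides are alternating within each
group. So we may take the vectors of each group pairwise orthogonal, and are back
in the first case.

If $q$ takes values in $\OO$ on a lattice with a given basis, then the ordered
square-free monomials in this basis span a subring of $C$ over $\OO$. We call it
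the {\it Clifford order} of the lattice. It meets $K$ in $\OO$.

\section{Indecomposable invariants of high degree}

Let $\pp$ be a prime dividing $\dd$, and use the notation of
Subsection~\ref{local} for $L_\pp$. Let $j$ be the least bad index, and let $2\nu$
be the number of indices $i\geq j$ with $d_i<d_j+\delta_j$. We shall see that this
number is even and positive.

\begin{theorem}\label{high}
Let $N$ be even, and let $P_N=\Pf_{j,\dots,j}$ be the $jN$-linear Pfaffian with $N$
groups of size $j$.
\begin{itemize}
\item[(i)] If $N>2\nu$, then $P_N\neq 0$, and every integral multiple of $P_N$ that
is primitive at $\pp$ is indecomposable modulo $\pp$ in $R^{O(V)}$. If $n>2\nu$, it
is also indecomposable modulo $\pp$ in $R^{SO(V)}$.
\item[(ii)] If $n=2\nu\geq 4$ (so that $j=1$) and $N\geq n$, then $R^{SO(V)}$
contains an $N$-linear invariant that is indecomposable modulo $\pp$.
\item[(iii)] For $G$ as in Theorem~\ref{main} and $m\geq n+2$, we have
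$\beta(R_m^G)\geq jm-n^2$.
\end{itemize}
\end{theorem}

As in \cite{DF2}, we look for a quantity that is as small as possible on the
Pfaffian and strictly larger on products. There it was a degree in certain
coordinates. Here it will be the valuation of the value at a single point.

\subsection{The denominator of the Pfaffian}

Assume that $\OO$ is large, and take the basis of Lemma~\ref{basis}. Put
$$r=j-1,\qquad \delta=\delta_j,\qquad u=e_j,$$
and rescale $b$ so that $q(u)=1$. Then $d_j=-\delta$ and $n_j=s_r$. The vectors
$e_1,\dots,e_r,u$ are pairwise orthogonal.

For $x\in L'=\langle e_j,\dots,e_n\rangle$, the value $\Gamma_j(e_1,\dots,e_r,x)$
has valuation $s_r+\val q(x)\geq n_j$. Hence $q(L')\subseteq\OO$. In particular,
the lines in $L'$ have $d_i\geq 0$. So the indices $i\geq j$ with $d_i<0$ make up
$\nu\geq 1$ planes $H_1,\dots,H_\nu$, listed in order, with $u\in H_1$. Let
$\theta_i$ be the scalar product of the two basis vectors of $H_i$, and put
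$\gamma_i=-\val\theta_i$. Then
$$\delta=\gamma_1\geq\dots\geq\gamma_\nu>0 .$$
We set $a=\gamma_1+\dots+\gamma_\nu$. If $r>0$, then
$\Gamma_j(e_1,\dots,e_{r-1},e_j,e_{j+1})$ has valuation $s_r-d_r-2\delta\geq n_j$.
Therefore
\begin{equation}\label{gap}
d_i\leq -2\delta\qquad(1\leq i\leq r).
\end{equation}

Let $\Lambda$ be the Clifford order of the lattice with basis
$$\pi^{-d_1/2}e_1,\ \dots,\ \pi^{-d_r/2}e_r,\ e_j,\ \dots,\ e_n.$$
By \eqref{wick}, $\tau$ vanishes on an ordered square-free monomial in this basis
unless the monomial consists of complete planes. Each plane then contributes the
scalar product of its basis vectors, which lies in $\OO$ except for
$H_1,\dots,H_\nu$. Thus
\begin{equation}\label{trace}
\tau(\Lambda)\subseteq\pi^{-a}\OO .
\end{equation}

\begin{proposition}\label{integral}
The invariant $F_N=\pi^{a-Ns_r/2}P_N$ is integral. If $e_1,\dots,e_r,u$ are
substituted into each group, then its value has valuation $a$.
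\end{proposition}

\begin{proof}
For integrality it suffices, by \eqref{wick} and \eqref{trace}, to show that
$\pi^{-s_r/2}e_I\in\Lambda$ for every exterior product $e_I$ of $j$ distinct basis
vectors. Suppose that $l$ of them lie in $L'$. Then $l\geq 1$, and $l-1$ of the
vectors $e_1,\dots,e_r$ are missing. Write $e_I$ as a Clifford product over the
lines and planes. By \eqref{gap}, the factors from $e_1,\dots,e_r$, multiplied by
$\pi^{-s_r/2}$, give an element of $\pi^{(l-1)\delta}\Lambda$. A single vector of
$L'$ lies in $\Lambda$. A complete plane gives
$e\wedge e'=ee'-b(e,e')\in\pi^{-\delta}\Lambda$. There are at most $[l/2]\leq l-1$
complete planes, so the claim follows.

The square of $\pi^{-s_r/2}e_1\cdots e_ru$ is a unit of $\OO$, and $N$ is even.
This gives the second assertion.
\end{proof}

\subsection{Divisibility of values}

For $1\leq h\leq\nu$ and $\mu\geq 0$, put
$$a_h(\mu)=\gamma_1+\dots+\gamma_{\min(\mu,h)}.$$
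If $\mu',\mu''\geq 1$ and $\mu'+\mu''>h$, then $\min(\mu',h)+\min(\mu'',h)>h$.
Since the $\gamma_i$ are positive and non-increasing, in this case
\begin{equation}\label{subadd}
a_h(\mu')+a_h(\mu'')>a_h(h).
\end{equation}

The following is the key step.

\begin{proposition}\label{diagonal}
Let $f$ be a $2\mu$-linear orthogonal invariant of the space spanned by
$H_1,\dots,H_h$, with values in $\OO$ on the lattice $H_1\perp\dots\perp H_h$. Then
$$\val f(u,\dots,u)\geq a_h(\mu).$$
\end{proposition}

\begin{proof}
By the first fundamental theorem over $K$, we can write $f=\sum_Pc_Pb_P$ with
$c_P\in K$. Here $P$ runs over the perfect matchings of $\{1,\dots,2\mu\}$, and
$b_P$ is the corresponding product of scalar products. Thus
$f(u,\dots,u)=\sum_Pc_P$.

Suppose first that $\mu\leq h$. Substitute the basis vectors of $H_i$ into the
$i$th pair of $P$, for $i=1,\dots,\mu$. All other matchings give zero, so
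$c_P\theta_1\cdots\theta_\mu\in\OO$. Hence $\val c_P\geq a_h(\mu)$ for all $P$.

For $\mu>h$ we use induction on $h$. For a partial matching $Q$, put
$f_Q=\sum_{P\supseteq Q}c_Pb_{P\setminus Q}$, an invariant of the variables not
covered by $Q$. The vector $y=\theta_1^{-1}e_{j+1}$ lies in $\pi^\delta H_1$ and
satisfies $b(y,u)=1$. Write $q(y)=1+\rho$, where $\rho\in\OO$. Substitute $y$ for
the first $h$ variables and $u$ for the others. Then $b_P$ takes the value
$(1+\rho)^t$, where $t$ is the number of pairs of $P$ inside $\{1,\dots,h\}$.
Expanding these powers, we get
\begin{equation}\label{expand}
f(y,\dots,y,u,\dots,u)=f(u,\dots,u)+\sum_{Q\neq\emptyset}\rho^{|Q|}f_Q(u,\dots,u),
\end{equation}
where $Q$ runs over the non-empty partial matchings of $\{1,\dots,h\}$. The left
hand side has valuation at least $h\delta\geq a_h(h)$. This settles the case $h=1$,
where the sum is empty.

Let $Q$ have $l\geq 1$ pairs, so $l\leq h/2<h$. Substitute the bases of
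$H_{h-l+1},\dots,H_h$ into these pairs. This shows that
$\theta_{h-l+1}\cdots\theta_hf_Q$ has values in $\OO$ on
$H_1\perp\dots\perp H_{h-l}$. As $\mu-l>h-l$, the induction hypothesis gives
$$\val f_Q(u,\dots,u)\geq a_{h-l}(h-l)+\gamma_{h-l+1}+\dots+\gamma_h=a_h(h).$$
Now the assertion follows from \eqref{expand}.
\end{proof}

\begin{lemma}\label{values}
Let $G=O(V)$, or let $G=SO(V)$ and $n>2\nu$. Let $f\in R^G$ be multi-homogeneous.
Let $\xi$ be a substitution that assigns to each variable one of $e_1,\dots,e_j$,
and let $\alpha_i$ be the total degree of $f$ in the variables receiving $e_i$.
Suppose that $f(\xi)\neq 0$. Then all $\alpha_i$ are even, and the following hold.
\begin{itemize}
\item[(i)] If $\xi'$ arises from $\xi$ by interchanging $e_i$ and $u=e_j$, then
$$f(\xi')=q(e_i)^{(\alpha_j-\alpha_i)/2}f(\xi).$$
\item[(ii)] If $f$ has degree at most $1$ in each variable receiving $u$, then
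$$\val f(\xi)\geq a_\nu(\alpha_j/2).$$
\end{itemize}
\end{lemma}

\begin{proof}
The vectors $e_1,\dots,e_j$ span a proper non-degenerate subspace, and every
isometry of this subspace extends to an element of $SO(V)$. So the restriction of
$f$ to it is a polynomial in the scalar products. As the $e_i$ are orthogonal, the
$\alpha_i$ are even and $f(\xi)=c\prod_iq(e_i)^{\alpha_i/2}$, where $c$ depends
only on $f$ and on which variables receive equal vectors. Since $q(u)=1$, this
proves (i).

Let $U$ be the space spanned by $H_1,\dots,H_\nu$. Substitute $e_1,\dots,e_r$ as
prescribed by $\xi$, and let the remaining variables range over $U$. The resulting
multi-linear form is $O(U)$-invariant. This is clear for $G=O(V)$. For $G=SO(V)$,
an isometry of $U$ of determinant $-1$ can be combined with the reflection in $e_1$
if $r>0$ (recall that $\alpha_1$ is even), and with a reflection of
$U^\perp\neq 0$ if $r=0$. So (ii) follows from Proposition~\ref{diagonal}.
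\end{proof}

\subsection{Indecomposability}

\begin{proofof}{Theorem~\ref{high}}
It suffices to work over a large extension of $\OO_\pp$, since decomposability
modulo the prime, and generation in given degrees, are preserved by extension of
scalars.

(i) Let $\xi$ be the substitution of Proposition~\ref{integral}. By
Lemma~\ref{values}(ii), every $jN$-linear $f\in R^G$ has $\val f(\xi)\geq a$.
Since $\val F_N(\xi)=a$, the invariant $F_N$ is a primitive multiple of $P_N$, and
the $jN$-linear elements of $\pi R^G$ have valuation greater than $a$ at $\xi$. It
remains to prove that
$$\val f'(\xi)+\val f''(\xi)>a$$
whenever $f',f''\in R^G$ are multi-linear in complementary non-empty sets of
variables. We may assume that both values are non-zero.

If both factors contain a variable receiving $u$, this follows from
Lemma~\ref{values}(ii) and \eqref{subadd}. Otherwise, say, $f'$ contains all $N$ of
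these variables. As $f''$ contains some variable, there is an $i\leq r$ such that
only $\alpha_i<N$ variables of $f'$ receive $e_i$. Interchange $e_i$ and $u$, and
apply both parts of Lemma~\ref{values} together with \eqref{gap}:
$$\val f'(\xi)=\val f'(\xi')-d_i\,\frac{N-\alpha_i}{2}
\geq a_\nu(\alpha_i/2)+\delta(N-\alpha_i)>a_\nu(N/2)=a .$$
The strict inequality holds because $a_\nu$ increases by at most $\delta$ at each
step.

(ii) Now $L=H_1\perp\dots\perp H_\nu$, and $\Lambda$ is the Clifford order of $L$.
If $e,e'$ is the basis of $H_i$, put
$$\varepsilon_i=-\theta_i^{-1}\,e\wedge e'=1-\theta_i^{-1}ee'
\in 1+\pi^{\gamma_i}\Lambda .$$
The product $\varepsilon=\varepsilon_1\cdots\varepsilon_\nu$ lies in
$\bigwedge^nV$. So it is fixed by $SO(V)$, and $\tau(\varepsilon)=0$. Also,
$1-\varepsilon\in\pi^{\gamma_\nu}\Lambda$. By \eqref{trace},
$$F_N^*=\pi^{a-\gamma_\nu}\,\tau\left(v^{(1)}\cdots v^{(N)}(1-\varepsilon)\right)$$
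is an integral $SO(V)$-invariant. Its value at $(u,\dots,u)$ has valuation
$a-\gamma_\nu=a_{\nu-1}(\nu-1)$.

Every $SO(V)$-invariant restricts to an orthogonal invariant of the span of
$H_1,\dots,H_{\nu-1}$. So Proposition~\ref{diagonal} applies with $h=\nu-1\geq 1$.
Since $N/2>h$, this proposition and \eqref{subadd} show that the $N$-linear
elements of $(R_+^G)^2+\pi R^G$ have valuation greater than $a_{\nu-1}(\nu-1)$ at
$(u,\dots,u)$. Thus $F_N^*$ is not among them.

(iii) If $G=SO(V)$ and $n=2\nu$, this follows from (ii). Otherwise let $N$ be the
even one of $m-j$ and $m-j+1$. Then $N>2\nu$, because $2\nu\leq n-j+1$. Specialize
$F_N$ by using the same $r$ variables $x_1,\dots,x_r$ in the first $r$ places of
every group. We get an invariant of $r+N\leq m$ vectors, linear in the last $N$ of
them. Its value has valuation $a$ when $x_i=e_i$ and the other variables equal $u$.

Write it as a combination of products of multi-homogeneous invariants of degree at
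most $\beta(R_m^G)$. One of the products has valuation at most $a$ at this point.
By Lemma~\ref{values}(ii) and \eqref{subadd}, a single factor $f$ of this product
involves all of the last $N$ variables. Let $\alpha_i\leq N$ be the degree of $f$
in $x_i$. Since $f$ is integral, Lemma~\ref{values}(i) and \eqref{gap} give
$\delta(N-\alpha_i)\leq a\leq\nu\delta$. Therefore
$$\deg f\geq jN-r\nu\geq jm-j(j+\nu)\geq jm-n^2 .$$
\end{proofof}

\section{Generators}

\subsection{A lemma on highest weight vectors}

The group $GL(m)$ acts on functions of $m$ vectors by linear substitutions of the
vectors. Write $S_\lambda$ for the Schur functor of a partition $\lambda$, and let
$j_1,\dots,j_l$ be the column lengths of $\lambda$. We use two standard facts, see
\cite[Chapters 4 and 5]{Gr}. First, the module
$\bigotimes_i\bigwedge^{j_i}K^m$ contains $S_\lambda(K^m)$ once, and its other
constituents have lexicographically smaller highest weights. Second, the projection
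of $\bigotimes_i\bigwedge^{j_i}\OO^m$ to $S_\lambda(K^m)$ is the Schur module over
$\OO$. This is the largest lattice in $S_\lambda(K^m)$ that is stable under the
group scheme $GL(m)$ over $\OO$ and has the given weight space of weight $\lambda$.

Call a multi-linear function {\it $\lambda$-alternating} if its arguments are
divided into groups of sizes $j_1,\dots,j_l$, and it is alternating in each group.
Its {\it leading specialization} has $v^{(1)},\dots,v^{(j_i)}$ in the $i$th group;
if non-zero, this is a highest weight vector of weight $\lambda$. The following
argument is in the tradition of \cite{CP} and \cite{Gs}.

\begin{lemma}\label{hw}
Let $\OO$ be a discrete valuation ring, and let $\Omega$ be a lattice in a finite
dimensional $K$-space $W$. Let $X$ be a multiplicity free $GL(m)$-module of
polynomial maps $V^m\to W$. Let $X_\OO$ consist of those maps in $X$ whose
coefficients, with respect to a basis of $L$, lie in $\Omega$. Suppose that for
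each highest weight $\lambda$ of $X$ we have a $\lambda$-alternating function
$\varphi_\lambda$ such that
\begin{itemize}
\item[(a)] all specializations of $\varphi_\lambda$ lie in $X_\OO$;
\item[(b)] the leading specialization of $\varphi_\lambda$ lies outside
$\pi X_\OO$.
\end{itemize}
Then the specializations of the $\varphi_\lambda$ span $X_\OO$ over $\OO$.
\end{lemma}

\begin{proof}
Work in a fixed degree. Let $X_{\leq\lambda}$ be the sum of the constituents of $X$
whose highest weight is lexicographically at most $\lambda$. The specializations of
$\varphi_\lambda$ span a homomorphic image of $\bigotimes_i\bigwedge^{j_i}\OO^m$,
so they lie in $X_\OO\cap X_{\leq\lambda}$. Project this intersection to the
constituent $S_\lambda(K^m)$. The image is a stable lattice. The weight $\lambda$
does not occur in the smaller constituents, so by (b) the weight space of weight
$\lambda$ in the image is generated by the leading specialization. By the second
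fact above, the projected specializations of $\varphi_\lambda$ span the whole
image. Induction on $\lambda$ completes the proof.
\end{proof}

We shall also use Cauchy's formula
$K[V^m]=\bigoplus_\lambda S_\lambda(V^*)\otimes S_\lambda(K^m)$, and the following
classical result, see \cite{GW}. For $\lambda=(\lambda_1,\dots,\lambda_n)$, the
space $S_\lambda(V^*)^{G}$ is at most one-dimensional. For $G=O(V)$, it is non-zero
exactly when all $\lambda_i$ are even. For $G=SO(V)$, it is non-zero exactly when
all $\lambda_i$ have the same parity.

\subsection{The diagonalizable case}

\begin{theorem}\label{fft}
Suppose that $\dd=\OO$.
\begin{itemize}
\item[(i)] The algebra $R_m^{O(V)}$ is generated by the specializations of the
elements of $\mathfrak s_j^{-1}M_j$, where $1\leq j\leq n$. Together with the
specializations of the integral multiples of $D$, they generate $R_m^{SO(V)}$.
\item[(ii)] Let $m\geq n$. Then $\beta(R_m^{O(V)})=2$ if
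$\mathfrak s_n=\mathfrak s_1^n$, and $\beta(R_m^{O(V)})=2n$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\OO$ is a discrete valuation ring and that $D$ is primitive.

(i) Apply Lemma~\ref{hw} to $X=K[V^m]^G$ and $\Omega=\OO$. If all parts of
$\lambda$ are even, then its columns come in equal pairs. Let $\varphi_\lambda$ be
the product, in disjoint sets of variables, of one factor $\pi^{-s_j}M_j$ for each
pair of columns of length $j$. If all $n$ parts are odd, use an additional factor
$D$ for the first column. Condition (a) is clear. The leading specialization is a
product of factors $\pi^{-s_j}\Gamma_j$ and possibly $D$. These are primitive
because $n_j=s_j$, so (b) follows from Gauss's lemma.

(ii) If $d_1=d_n$, then $\pi^{-s_j}M_j$ is a determinant in specializations of
$\pi^{-s_1}M_1$. If $d_1<d_n$, then $s_{j_1}+\dots+s_{j_l}<s_n$ whenever $l\geq 2$
and the positive integers $j_i$ add up to $n$. By (i), the decomposable invariants
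of degree $2n$ in $n$ vectors then lie in $\pi^{1-s_n}\OO[b(v^{(s)},v^{(t)})]$. The
scalar products with $s\leq t\leq n$ are algebraically independent, and $\Gamma_n$
has a coefficient $1$ as a polynomial in them. So $\pi^{-s_n}\Gamma_n$ is
indecomposable.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The general case}

When $\dd\neq\OO$, the invariants of degree at most $d$ do not suffice even if a
fixed denominator, independent of $m$, is allowed. Indeed, by
Lemma~\ref{values}(ii), a $jN$-linear polynomial in the $O(V)$-invariants of degree
at most $d$ has valuation at least $\delta N/d$ at the point where $F_N$ has
valuation $a$. We now show that a fixed denominator does suffice if all the
Pfaffians are admitted.

\begin{theorem}\label{general}
Let $L$ be arbitrary.
\begin{itemize}
\item[(i)] Suppose that $\OO$ is large. Let $B$ be the $\OO$-algebra of maps
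$V^m\to C$ generated by the specializations of
$$\omega_j=\pi^{-n_j/2}\,v^{(1)}\wedge\dots\wedge v^{(j)}\qquad(1\leq j\leq n).$$
Then $R_m^{O(V)}$ is the set of scalar-valued elements of $B$.
\item[(ii)] For any $\OO$, let $R_m^\flat\subseteq R_m^{O(V)}$ be the $\OO$-module
spanned by the specializations of the integral multiples of all
$\Pf_{j_1,\dots,j_l}$. Then
$$2^{[n/2]}R_m^{O(V)}\subseteq\dd\,R_m^{O(V)}\subseteq R_m^\flat .$$
\end{itemize}
\end{theorem}

Over the complex numbers, bases of the algebra in (i) made of products of
multivectors are known from the representation theory of orthosymplectic Lie
superalgebras, see \cite{BDV}. What matters here is the integral structure.

\begin{proof}
(i) Take the basis of Lemma~\ref{basis}, and multiply each $e_i$ by a power of
$\pi$ to obtain $\hat e_i$ with $q(\hat e_i)$ a unit. For bad $j$ we have
$\val b(\hat e_j,\hat e_{j+1})=-\delta_j\geq-\val 2$. So $q$ has values in $\OO$ on
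the lattice spanned by the $\hat e_i$. Let $\Omega$ be its Clifford order. As in
\eqref{trace}, we have
\begin{equation}\label{trace2}
\tau(\Omega)\subseteq\dd^{-1}.
\end{equation}

We claim that the coefficients of $\omega_j$ lie in $\Omega$. An exterior product
$e_I$ of $j$ distinct basis vectors is a Clifford product of factors $z$ of the
form $e_i$ or $e_i\wedge e_{i+1}$, taken from distinct lines and planes. Each $z^2$
is a scalar, and $z\in\pi^{\val(z^2)/2}\Omega$. This is clear for $z=e_i$. For
$z=e_ie_{i+1}-b(e_i,e_{i+1})$ it holds because $\val(z^2)=2d_i$ and
$z\in\pi^{d_i}\Omega$. The product of the $z^2$ is, up to sign, a value of
$\Gamma_j$ on $L$, so it has valuation at least $n_j$. Thus
$e_I\in\pi^{n_j/2}\Omega$, which proves the claim.

Let $X$ be the space of $O(V)$-equivariant polynomial maps $V^m\to C$. The
multiplicity of $S_\lambda(K^m)$ in $X$ is the dimension of
$(S_\lambda(V^*)\otimes\bigwedge V^*)^{O(V)}$. If $\lambda$ has at most $n$ rows,
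this is $1$ by Pieri's rule, because there is exactly one way to make all rows even
by adding at most one box to each.

Let $\varphi_\lambda=\omega_{j_1}\cdots\omega_{j_l}$, in disjoint sets of
variables, where the $j_i$ are the column lengths of $\lambda$. Condition (a) of
Lemma~\ref{hw} holds by the claim, as $\Omega$ is a ring. To check (b),
orthogonalize generic vectors $v^{(1)},v^{(2)},\dots$ to $f_1,f_2,\dots$. Then
$v^{(1)}\wedge\dots\wedge v^{(j)}=f_1\cdots f_j$, and these products commute up to
sign. So the square of the leading specialization is
$$\pm\prod_i\pi^{-n_{j_i}}\Gamma_{j_i}.$$
This scalar polynomial is primitive, and $\Omega\cap K=\OO$. Hence (b) holds. We
conclude that $X_\OO=B$. The scalar-valued elements of $X_\OO$ are precisely the
integral invariants.

(ii) The first inclusion follows from Lemma~\ref{jordan}. For the second we may
assume that $\OO$ is large, since the formation of $R_m^\flat$ also commutes with
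localization and extension. By (i), any $f\in R_m^{O(V)}$ is an $\OO$-linear
combination of specializations of products $\omega_{j_1}\cdots\omega_{j_l}$. Apply
$\tau$, which fixes $f$. By \eqref{wick} and \eqref{trace2}, the elements of
$\dd\,\tau(\omega_{j_1}\cdots\omega_{j_l})$ are integral multiples of
$\Pf_{j_1,\dots,j_l}$. Thus $\dd f\subseteq R_m^\flat$.
\end{proof}

For $\dd\neq\OO$, Theorem~\ref{general} falls short of a generating system by the
factor $\dd$. We have not determined exact generators for an arbitrary lattice with
non-trivial defect.

\section{Two remarks}

\subsection{Forms over the integers}

For $\OO=\Z$, Theorem~\ref{main} says that the vector invariants of a quadratic
form are generated in bounded degree if and only if the form is diagonalizable over
the $2$-adic integers. In the opposite case $\delta_j=1$. The number $2\nu$ of
Theorem~\ref{high} is then the rank of the first even $2$-adic Jordan constituent,
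and $j-1$ is the total rank of the constituents preceding it.

For instance, every diagonal form $c_1x_1^2+\dots+c_nx_n^2$ falls under
Theorem~\ref{fft}. The root lattices $A_n$ ($n\geq 2$), $D_n$ ($n\geq 4$), $E_6$,
$E_7$ and $E_8$ have $j=1$. So they have indecomposable $m$-linear invariants for
every even $m>n$.

The form $x_1^2+\dots+x_{n-2}^2-4yz$ has $j=n-1$ and $\nu=1$. Its invariants of $m$
vectors therefore need a generator of degree at least $(n-1)m-n^2$ when
$m\geq n+2$. For $n\geq 3$ and large $m$ this exceeds $m$, so here there are
indecomposable invariants of arbitrarily high degree that are not multi-linear.
This does not happen for the split forms of rank $2$ and $3$ in characteristic $2$,
by \cite[Theorems 2.2 and 2.4]{DF1}. For $n=3$ the form is the discriminant of a
binary quadratic form, and $R_m^{SO(V)}$ is the ring of joint $SL(2)$-invariants,
with integer coefficients, of $m$ binary quadratic forms.

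\subsection{The split form and characteristic 2}

For the split form over $\Z$ we have $j=1$ and $\nu=[n/2]$. The primitive multiple
of $P_N$ is, up to sign, the invariant $\tilde g$ of \cite{DF2}. Parts (i) and (ii)
of Theorem~\ref{high} then give indecomposable invariants in the same even degrees
as in that paper. We indicate how the theorem of \cite{DF1} over an algebraically
closed field $k$ of characteristic $2$, and its extension to all $n$ in \cite{DF2},
are recovered from this special case.

For $SO(n)$ with $n\geq 3$, the dual of the vector representation has a good
filtration. Hence so do its tensor powers, and the dimension of the space of
$m$-linear invariants is the same over $k$ as in characteristic zero, see
\cite[II.4]{J}. So all multi-linear invariants over $k$ are linear combinations of
reductions of integral ones. For multi-linear invariants, indecomposability modulo
$2$ is therefore the same as indecomposability over $k$.

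For $O(2\nu)$, the reduction of $F_N$ is non-zero at $(u,\dots,u,e_1,\dots,e_n)$,
since $\tau(e_1\cdots e_n)=\theta_1\cdots\theta_\nu$ has valuation $-a$. Only $n-1$
entries of this point differ from $u=e_1$. In characteristic $2$, the reflection
$T$ in $u$ fixes $u$, and $u=Tw-w$ for some $w$. So every multi-linear
$O(n)$-invariant of positive degree vanishes at $(u,\dots,u)$. It follows that the
reduction of $F_N$ is not a polynomial in invariants of degree less than $N/(n-1)$.

\end{document}
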